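# Hayashi's conjecture is false: sharp bounds for the longest cycle of a connected quandle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayashi conjectured in 2013 that every cycle length of a translation of a finite connected quandle divides the largest one. Equivalently, the order $n$ of a translation equals the length $\ell$ of its longest cycle. We give a counterexample with 360 elements, and a latin counterexample. We then determine how badly the conjecture fails: the largest possible value of $n$ when $\ell\le t$ is $\exp\big((1+o(1))\sqrt{t/2}\big)$. We also prove that $n\le\ell^2$ if the inner automorphism group is solvable and that $n\le \ell^{3/2}$ for latin quandles, with both exponents optimal. The conjecture does hold when the displacement group is nilpotent, and so for all connected quandles of prime power order.

## 1. Introduction

A *quandle* is a set $Q$ with an operation $\triangleright$ such that each translation $L_a\colon b\mapsto a\triangleright b$ is an automorphism fixing $a$. All quandles and groups in this paper are finite. The *inner automorphism group* and the *displacement group* are

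$$\operatorname{Inn}(Q)=\langle L_a: a\in Q\rangle,\qquad \operatorname{Dis}(Q)=\langle L_aL_b^{-1}:a,b\in Q\rangle .$$

The quandle is *connected* if $\operatorname{Inn}(Q)$ is transitive. It is *latin* if all the maps $a\mapsto a\triangleright b$ are bijective. Latin quandles are connected. A conjugacy class that generates its group is a connected quandle under $a\triangleright b=aba^{-1}$.

In a connected quandle all translations have the same cycle type, called the *profile*. Let $n(Q)$ be their order and $\ell(Q)$ the length of their longest cycle.

**Conjecture** (Hayashi [7, Conjecture 1.1]). *In the profile of a connected quandle, every length divides the largest one. That is, $n(Q)=\ell(Q)$.*

### Previous results

The conjecture has been proved for:

- affine quandles (Kajiwara and Nakayama [9]);
- quandles of order at most 47, and of order $p$ or $p^2$ (Watanabe [15], Rehman [14]);
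- profiles with at most five cycles (Lages and Lopes [12], extending [15]);
- quandles on which $\operatorname{Inn}(Q)$ is primitive, and conjugacy classes of symmetric groups (Kayacan [11]).

Filipi [6] reformulated it as a centrality condition on conjugacy classes and verified this for several families of groups. Kaur, Sharma and Singh [10] verified it for all finite Coxeter groups in 2026. The main general restriction known on profiles comes from the fact that a connected quandle is not the union of two proper subquandles [12, 14]. To my knowledge no counterexample was known, and the latin and prime power cases were also open.

### New results

Exponents in a profile denote multiplicities.

**Theorem A.** *Hayashi's conjecture is false, even for latin quandles.*

1. *There is a connected quandle of order $360$ with profile $1^4\,2^{28}\,12^{10}\,20^6\,30^2$.*
2. *There is a latin quandle of order $10395$ with metabelian displacement group and profile $1^1\,2^{577}\,210^{11}\,330^7\,462^5\,770^3$.*

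Let $F(t)$ be the maximum of $n(Q)$ over connected quandles with $\ell(Q)\le t$. The conjecture predicts $F(t)\le t$.

**Theorem B.** *For $t\ge18$ and $w=\sqrt{t/2}$,*

$$\frac12\prod_{p\le w}p\ \le\ F(t)\ \le\ t^{23}\operatorname{lcm}(1,2,\dots,\lfloor w\rfloor),$$

*where the product is over primes. Hence, by the prime number theorem, $\log F(t)\sim\sqrt{t/2}$.*

**Theorem C.** *Let $Q$ be a connected quandle, $n=n(Q)$ and $\ell=\ell(Q)$.*

1. *If $\operatorname{Dis}(Q)$ is nilpotent, in particular if $|Q|$ is a prime power, then $n=\ell$.*
2. *If $Q$ is latin, then $n\le\ell^{3/2}$.*
3. *If $\operatorname{Inn}(Q)$ is solvable, then $n\le\ell^2$.*

*The exponents $3/2$ and $2$ cannot be lowered, even if a constant factor is allowed.*

The upper bound in Theorem B uses a theorem of Liebeck and Saxl that depends on the classification of finite simple groups. No proof uses a computer. I do not claim that 360 is the least order of a counterexample.

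### Method

The proof of Theorem C(1) uses the approach of Bianco and Bonatto [2, §2] to quandles of prime power order. They view $Q$ as a coset space of $D=\operatorname{Dis}(Q)$ with an automorphism $f$. Connectedness makes the map $g\mapsto gf(g)^{-1}$ induce a bijection on $D/D'$. For nilpotent $D$, questions about $Q$ can then be moved to the affine quandle on the Frattini quotient $D/\Phi(D)$.

This turns Hayashi's conjecture into a covering problem. Each prime divisor of $n$ gives a proper submodule of $D/\Phi(D)$, and we show in Section 3 that nilpotency prevents these submodules from covering it. For the counterexamples, we start from a small quandle that is covered by proper subquandles through one point, such as the affine plane $\mathbb F_3^2$ with its four lines through $0$. We then build an extension that attaches a different prime to each member of the cover.

There is a precedent for group automorphisms. Horoševskiĭ [8] showed that they have regular orbits on nilpotent groups but not on all groups; see also [3]. The device of covering a group by centralizers of elements of different prime orders is familiar from that setting.

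## 2. Preliminaries

For a connected quandle $Q$ with a base point $e$, we write

$$G=\operatorname{Inn}(Q),\qquad x=L_e,\qquad n=n(Q),$$

and let $\lambda(a)$ be the length of the cycle of $x$ through $a\in Q$.

We have $gL_ag^{-1}=L_{g(a)}$ for $g\in G$. So $C=\{L_a:a\in Q\}$ is a conjugacy class generating $G$, and the fibres of $a\mapsto L_a$ all have the same size. A central element of a transitive group that fixes a point is trivial. Hence $\langle x\rangle\cap Z(G)=1$.

For a prime $p\mid n$, let $n_p$ be the largest power of $p$ dividing $n$, and put $z_p=x^{n/p}$. Since $\lambda(a)$ divides $n$,

$$L_a\notin C_G(z_p)\ \Longrightarrow\ z_p(a)\ne a\ \Longleftrightarrow\ n_p\mid\lambda(a). \tag{1}$$

The centralizer $C_G(z_p)$ is a proper subgroup containing $x$. Choose a maximal subgroup $M_p\ge C_G(z_p)$, and put

$$U_p=\{a\in Q: L_a\notin M_p\},\qquad u_p=|U_p|/|Q|.$$

By (1), $n_p\mid\lambda(a)$ for all $a\in U_p$. Counting the $g\in G$ with $g^{-1}xg\notin M_p$ shows that $u_p$ is also the proportion of points moved by $x$ in the primitive action on $G/M_p$. Since $C$ generates $G$, we have $u_p>0$.

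The next lemma is a group-theoretic form of the restriction in [12, 14].

**Lemma 1.** *For any primes $p,q$ dividing $n$, we have $U_p\cap U_q\ne\emptyset$.*

*Proof.* Otherwise the nonempty set $S=C\setminus M_p$ lies in $M_q$. The subgroup $\langle S\rangle$ is normalized by $S$ and by $C\cap M_p$, so it is normal in $G$. It therefore contains $C$, which gives $M_q=G$, a contradiction. ∎

## 3. Nilpotent displacement groups

*Proof of Theorem C(1).* The displacement group of a connected quandle of order $p^k$ is a $p$-group ([1, Corollary 5.2]; see [2, §4]). So it suffices to assume that $D=\operatorname{Dis}(Q)$ is nilpotent.

The subgroup $D$ is normal and $G=D\langle x\rangle$, so $D$ is transitive. Let $f$ be conjugation by $x$ on $D$, and put $\partial(g)=gf(g)^{-1}$. Then

$$L_{g(e)}=\partial(g)\,x\qquad(g\in D),$$

so the elements $\partial(g)$ generate $D$. On the abelian group $V=D/\Phi(D)$, the map $\partial$ induces the endomorphism $1-f$. This endomorphism is therefore surjective.

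Let $p\mid n$. Since $z_p$ is not central in $G$, the subgroup $C_D(z_p)$ is proper in $D$. Its image $W_p$ in $V$ is a proper $f$-invariant subgroup.

It suffices to find $v\in V$ lying in no $W_p$. Indeed, choose $g\in D$ such that $\partial(g)$ maps to $v$. Then $L_{g(e)}$ commutes with no $z_p$, and (1) gives $\lambda(g(e))=n$.

The subring of $\operatorname{End}(V)$ generated by $1$ and $f$ is finite and commutative, so it is a product of local rings $R_i$. Accordingly $V=\bigoplus_i V_i$, where $V_i$ is a nonzero $q_i$-group for some prime $q_i$. Every $f$-invariant subgroup $W$ satisfies $W=\bigoplus_i(W\cap V_i)$. We divide the primes $p\mid n$ into two types.

*Type I: $z_p$ acts nontrivially on some $V_i$ with $q_i\ne p$.* The operator $\frac1p\sum_{j=0}^{p-1}z_p^j$ projects $V_i$ onto the fixed points of $z_p$. It is an idempotent of $R_i$ other than $1$, so it is $0$. Thus $W_p\cap V_i=0$.

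*Type II: all other $p$.* For each prime $q\ne p$, the element $z_p$ acts trivially on the Frattini quotient of the Sylow $q$-subgroup of $D$. By Burnside's theorem on coprime automorphisms, it centralizes that Sylow subgroup. So $W_p$ contains every $V_i$ with $q_i\ne p$. As $W_p\neq V$, there is an index $i(p)$ with $q_{i(p)}=p$ and $V_{i(p)}\not\le W_p$. Distinct primes give distinct indices.

Choose $v=\sum v_i$ with every component $v_i\in V_i$ nonzero, and with $v_{i(p)}\notin W_p$ for each $p$ of type II. Then $v$ lies in no $W_p$. ∎

## 4. The counterexamples

Let $A=\mathbb Z/N$ and $m\ge3$. Write the elements of $A^m\rtimes S_m$ as pairs $(v,\sigma)$, with

$$(v,\sigma)(v',\sigma')=(v+\sigma v',\sigma\sigma').$$

Here $\sigma\varepsilon_i=\varepsilon_{\sigma(i)}$ for the standard basis $\varepsilon_1,\dots,\varepsilon_m$. Conjugation by $s\in A^m$ acts by

$$(v,(i\,j))\longmapsto\big(v+(s_i-s_j)(\varepsilon_i-\varepsilon_j),\ (i\,j)\big). \tag{2}$$

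Given $c,a_3,\dots,a_m\in A$, let $X(N;c;a_3,\dots,a_m)$ be the set of pairs $(v,(i\,j))$ such that $v_i+v_j=c$ and the other coordinates of $v$ are $a_3,\dots,a_m$ in some order. We say that such a pair *lies over* the transposition $(i\,j)$. This set is invariant under conjugation by $S_m$ and, by (2), by $A^m$. So it is a quandle under conjugation.

Take the base point $e=((c,0,a_3,\dots,a_m),(1\,2))$. Then

$$e^2=(d,1),\qquad d=(c,c,2a_3,\dots,2a_m).$$

We use three facts about the translation $x=L_e$.

- **(a)** By (2), every cycle of $x^2$ over $(i\,j)$ has length equal to the additive order of $d_i-d_j$. If $a$ lies over $(i\,j)$ and $\lambda(a)$ is even, then $\lambda(a)$ is twice this order.
- **(b)** For $j\ge3$, the map $x$ interchanges the elements over $(1\,j)$ with those over $(2\,j)$. So their cycle lengths are even.
- **(c)** Over $(1\,2)$, the map $x$ replaces $v_1$ by $c+v_2=2c-v_1$ and keeps $v_3,\dots,v_m$.

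### 4.1. Proof of Theorem A(1)

Let $Q=X(30;1;2,-2)$. It has $6\cdot30\cdot2=360$ elements, and

$$e=\big((1,0,2,-2),(1\,2)\big),\qquad d=(1,1,4,-4).$$

*Connectedness.* The subgroup $H=\langle Q\rangle$ is normal in $A^4\rtimes S_4$ and maps onto $S_4$. The $S_4$-invariant subgroup $H\cap A^4$ contains $d$, and hence contains

$$d-(1\,3)d=-3(\varepsilon_1-\varepsilon_3),\qquad d-(1\,4)d=5(\varepsilon_1-\varepsilon_4).$$

By $S_4$-invariance and $\gcd(3,5)=1$, it contains every $\varepsilon_i-\varepsilon_j$.

Let $y=(v,(i\,j))\in Q$. Choose $\sigma\in S_4$ with $\sigma\{1,2\}=\{i,j\}$, $v_{\sigma(3)}=2$ and $v_{\sigma(4)}=-2$. Choose $h\in H$ mapping to $\sigma$. Then $heh^{-1}$ lies over $(i\,j)$ and agrees with $y$ outside coordinates $i,j$. So it equals $(v-k(\varepsilon_i-\varepsilon_j),(i\,j))$ for some integer $k$. By (2), a further conjugation by $k(\varepsilon_i-\varepsilon_{\sigma(3)})\in H$ takes it to $y$. Thus $Q$ is connected.

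*Cycles.* Over $(3\,4)$, the map $x$ interchanges the first two coordinates, which are $2$ and $-2$. So these cycle lengths are even too. Facts (a) and (b) now give:

| Transpositions | Elements | $\pm(d_i-d_j)$ | Order in $\mathbb Z/30$ | Cycle length | Cycles |
|---|---|---|---|---|---|
| $(1\,4),(2\,4)$ | 120 | 5 | 6 | 12 | 10 |
| $(1\,3),(2\,3)$ | 120 | 3 | 10 | 20 | 6 |
| $(3\,4)$ | 60 | 8 | 15 | 30 | 2 |

On the 60 elements over $(1\,2)$, fact (c) says that $x$ acts by $v_1\mapsto2-v_1$. It fixes the four elements with $v_1\in\{1,16\}$ and has 28 cycles of length two.

This is the stated profile. Here $\ell(Q)=30$ and $n(Q)=60$. ∎

### 4.2. Proof of Theorem A(2)

Make each $\mathbb F_3^r$ a latin quandle by $u\triangleright u'=2u-u'$. Identify $\mathbb F_3$ with the quandle of transpositions of $S_3$, so that $0$ corresponds to $(1\,2)$.

For an odd prime $p$, let $Q_p=X(p;0;1)$, so that $m=3$ and $d=(0,0,2)$. The projection $\pi\colon Q_p\to\mathbb F_3$ is a homomorphism with fibres of size $p$. By (a)–(c):

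- on $\pi^{-1}(0)$, the map $x$ is an involution with exactly one fixed point;
- all other cycles of $x$ have length $2p$.

Extensions of $\mathbb F_3$ of this kind go back to Galkin; see [4].

*The quandle $Q_p$ is latin.* Suppose $a\triangleright b=a'\triangleright b$. As $\mathbb F_3$ is latin, $a$ and $a'$ lie over the same transposition $(i\,j)$. So $a'=sa$ with $s=k(\varepsilon_i-\varepsilon_j)$ for some $k\in\mathbb Z/p$. Then $s$ commutes with $a\triangleright b$. By (2), two of its coordinates $k,-k,0$ are equal. Since $p$ is odd, $k=0$, and $a=a'$.

Now let $r\ge2$ and $k=(3^r-1)/2$. Choose linear forms $\varphi_1,\dots,\varphi_k$ whose kernels are the $k$ hyperplanes of $\mathbb F_3^r$, and choose distinct odd primes $p_1,\dots,p_k$. Define

$$P=\Big\{(u,y_1,\dots,y_k)\in\mathbb F_3^r\times\prod_iQ_{p_i}\ :\ \pi(y_i)=\varphi_i(u)\text{ for all }i\Big\}.$$

This is a subquandle of a finite latin quandle. It is therefore latin, and in particular connected. Take $(0,e,\dots,e)$ as its base point.

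Cycle lengths in a product are the least common multiples of those of the coordinates. So on the elements with $u=0$, the translation is an involution with exactly one fixed point. An element with $u\ne0$ has cycle length

$$2\prod_{i:\ \varphi_i(u)\ne0}p_i. \tag{3}$$

Exactly $3^{r-1}$ indices occur in this product, whereas $n(P)=2p_1\cdots p_k$.

Take $r=2$ and the primes $3,5,7,11$. Then $|P|=9\cdot1155=10395$. The elements with $u=0$ give one fixed point and 577 cycles of length two. The 2310 elements with $0\ne u\in\ker\varphi_i$ form $p_i$ cycles of length $2310/p_i$. This is the stated profile.

Finally, $\operatorname{Dis}(Q_p)$ is a quotient of a subgroup of the metabelian group $(\mathbb Z/p)^3\rtimes A_3$, and $\operatorname{Dis}(\mathbb F_3^r)$ is abelian. The group $\operatorname{Dis}(P)$ is a quotient of a subgroup of $\operatorname{Dis}(\mathbb F_3^r)\times\prod_i\operatorname{Dis}(Q_{p_i})$, so it is metabelian. ∎

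## 5. A general construction

**Proposition 2.** *Let $\Gamma$ be a group generated by the conjugates of an element $\xi$ of order $s$. Let $H_1,\dots,H_k$ be proper subgroups containing $\xi$, and let $p_1,\dots,p_k$ be distinct primes not dividing $s$. There is a connected quandle $Q$ such that:*

1. *$p_1\cdots p_k$ divides $n(Q)$;*
2. *each cycle length divides $s\prod_{i:\,\eta\notin H_i}p_i$ for some conjugate $\eta$ of $\xi$;*
3. *$\operatorname{Inn}(Q)$ is solvable if $\Gamma$ is.*

*Proof.* Let $V_i$ be the permutation module $\mathbb F_{p_i}[\Gamma/H_i]$, and let $v_i$ be the basis vector corresponding to the coset $H_i$. In the group $K=(V_1\times\dots\times V_k)\rtimes\Gamma$, written multiplicatively, put

$$e=v_1\cdots v_k\,\xi .$$

The factors commute and have pairwise coprime orders, so each of them is a power of $e$. The normal closure of $e$ therefore contains $\Gamma$ and every $V_i$, and so equals $K$. Thus the conjugacy class $Q$ of $e$ is a connected quandle with $\operatorname{Inn}(Q)\cong K/Z(K)$. This proves statement 3.

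Since $H_i\ne\Gamma$, the element $v_i$ is not central. This proves statement 1.

Let $y\in Q$ have image $\eta$ in $\Gamma$, and let $j=s\prod_{i:\,\eta\notin H_i}p_i$. Then $e^j$ is a product of powers of those $v_i$ for which $\eta\in H_i$. Each of these commutes with $y$, so $\lambda(y)\mid j$. This proves statement 2. ∎

For example, take $\Gamma=A_7$, $\xi=(1\,2\,3)$, the stabilizers of the points $4,5,6,7$, and the primes $5,7,11,13$. Every 3-cycle fixes one of these four points, so no cycle length is divisible by all four primes. Hence the conjecture also fails for translations of odd order.

## 6. Latin quandles and solvable groups

We complete the proof of Theorem C. Suppose that for each prime $p\mid n$, a proportion at least $\delta$ of the elements $a\in Q$ satisfy $n_p\mid\lambda(a)$. Then

$$\log\ell\ \ge\ \frac1{|Q|}\sum_{a\in Q}\log\lambda(a)\ \ge\ \delta\sum_{p\mid n}\log n_p=\delta\log n. \tag{4}$$

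**The bound for latin quandles.** We recall the well-known argument that a nonempty proper subquandle $S$ of a latin quandle $Q$ has at most $|Q|/3$ elements.

For $s\in S$, the bijection $a\mapsto a\triangleright s$ maps $S$ onto itself. So $L_a(S)\cap S=\emptyset$ whenever $a\notin S$. Fix $a\notin S$, put $S'=L_a(S)$, and take $b\in S'$. As $S'$ is a subquandle, $L_b(S')=S'$. Hence $L_b(S)$ is disjoint from $S'$, and it is disjoint from $S$ because $b\notin S$. We have found three disjoint sets of size $|S|$.

Apply this to the set of fixed points of the automorphism $z_p$. By (1), inequality (4) holds with $\delta=2/3$. Thus $n\le\ell^{3/2}$.

**Optimality of $3/2$.** Fix $r$, and construct $P$ as in Section 4.2 with all the primes in an interval $[T,2T]$. This is possible for large $T$. By (3), as $T\to\infty$,

$$\frac{\log n(P)}{\log\ell(P)}\longrightarrow\frac{(3^r-1)/2}{3^{r-1}}=\frac32\,(1-3^{-r}).$$

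Since $r$ is arbitrary, the exponent cannot be lowered.

**The bound for solvable groups.** A solvable primitive permutation group has a regular normal subgroup. A nonidentity element of a point stabilizer acts on this subgroup as a nontrivial automorphism, so it fixes at most half of the points. Applying this to $x$ on $G/M_p$ gives $u_p\ge1/2$. Thus (4) holds with $\delta=1/2$, and $n\le\ell^2$.

**Optimality of $2$.** Let $E=\mathbb F_2^2$, and let $\tau\in GL(E)\cong S_3$ be an involution. It acts on $E$ as a transposition, with fixed points $0$ and $\omega$, say. Put

$$\Gamma=E^r\rtimes GL(E),\qquad\xi=(0,\tau),$$

with the diagonal action. This group is solvable. The normal closure of $\xi$ contains $GL(E)$ and $[E^r,GL(E)]=E^r$, so it is $\Gamma$.

Each nonzero $\mu\in\mathbb F_2^r$ gives a surjective homomorphism

$$\pi_\mu\colon\Gamma\to E\rtimes GL(E)=\operatorname{Sym}(E),\qquad (v,g)\mapsto\Big(\sum_j\mu_jv_j,\ g\Big).$$

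For each $\mu$, take the preimages of the stabilizers of $0$ and of $\omega$. This gives $k=2(2^r-1)$ proper subgroups containing $\xi$.

We claim that each conjugate $\eta=(v,\tau')$ of $\xi$ lies outside at most $2^r$ of them. Note that every $\pi_\mu(\eta)$ is a transposition of $E$.

- Suppose $\tau'\ne\tau$. The transposition $(0\ \omega)$ is the affine map $y\mapsto\tau y+\omega$, so it differs from $\pi_\mu(\eta)$. Hence $\pi_\mu(\eta)$ moves at most one of $0,\omega$, and $\eta$ lies outside at most $2^r-1$ of the subgroups.
- Suppose $\tau'=\tau$. Then $\eta^2=1$ forces every $v_j\in\{0,\omega\}$. So $\sum_j\mu_jv_j\ne0$ for at most $2^{r-1}$ values of $\mu$. For all other $\mu$, the map $\pi_\mu(\eta)=\tau$ fixes both points.

This proves the claim. Apply Proposition 2 with $k$ odd primes in $[T,2T]$. We obtain a connected quandle with solvable inner automorphism group, $n\ge T^k$ and $\ell\le2(2T)^{2^r}$. Therefore

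$$\liminf_{T\to\infty}\frac{\log n}{\log\ell}\ge2-2^{1-r}.$$

Since $r$ is arbitrary, Theorem C is proved. ∎

## 7. Proof of Theorem B

### 7.1. The lower bound

Let $p_1,\dots,p_k$ be the odd primes up to $w=\sqrt{t/2}$. Apply Proposition 2 with $\Gamma=S_{k+2}$, $\xi=(1\,2)$, and $H_i$ the stabilizer of the point $i+2$. A transposition lies outside at most two of the $H_i$. So $\ell(Q)\le2w^2=t$, while $n(Q)\ge p_1\cdots p_k$.

### 7.2. The upper bound

Lemma 1 alone shows that at most one prime has $n_p>\sqrt t$ when $\ell(Q)\le t$. This gives $\log F(t)\le(1+o(1))\sqrt t$ by elementary means. To obtain the exact constant we use the following result.

**Theorem** (Liebeck and Saxl [13]; see also [5, Theorem 7.2]). *Suppose a primitive permutation group $X$ has a nonidentity element moving fewer than one third of the points. Then $A_m^r\le X\le S_m\wr S_r$ for some $m\ge5$ and $r\ge1$, in the product action on $\Delta^r$, where $\Delta$ is the set of $b$-element subsets of $\{1,\dots,m\}$ for some $1\le b\le m/2$.*

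**Proposition 3.** *Let $Q$ be a connected quandle, and let $\Pi$ be a set of $23$ odd primes dividing $n$. Then some cycle length is divisible by $n_pn_qn_r$ for three distinct primes $p,q,r\in\Pi$, or by $2n_pn_q$ for two distinct primes $p,q\in\Pi$.*

*Proof.* If an element of $Q$ lies in three of the sets $U_p$ with $p\in\Pi$, the first conclusion holds. Assume that no element does. Then $\sum_{p\in\Pi}u_p\le2$, so at most 20 primes in $\Pi$ have $u_p\ge1/10$.

Choose distinct $p_1,p_2,p_3\in\Pi$ with $u_{p_i}<1/10$. Write $M_i,U_i,z_i$ for $M_{p_i},U_{p_i},z_{p_i}$, and let $N_i$ be the kernel of the action of $G$ on $G/M_i$. Our assumption gives

$$C\subseteq M_1\cup M_2\cup M_3. \tag{5}$$

**Step 1.** *For each $i$, the action of $G/N_i$ on $G/M_i$ is that of $A_m$ or $S_m$ on $b$-element subsets, for some $m$ and $b$ with $1\le b<m/10$.*

The theorem of Liebeck and Saxl applies, because $0<u_{p_i}<1/10$. An element of $S_m\wr S_r$ outside the base group fixes a proportion at most $1/|\Delta|\le1/5$ of $\Delta^r$, since one coordinate of a fixed point is determined by another. So the image of $x$ lies in the base group. Its conjugates generate $G/N_i$, so the whole group lies in the base group. Primitivity now forces $r=1$.

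Choose $\alpha\in\{1,\dots,m\}$ with $x(\alpha)\ne\alpha$. Every subset containing exactly one of $\alpha$ and $x(\alpha)$ is moved by $x$. Hence

$$\frac1{10}>u_{p_i}\ge\frac{2b(m-b)}{m(m-1)}\ge\frac bm .$$

**Step 2.** *We have $N_1=N_2=N_3$.*

Let $\{i,j,k\}=\{1,2,3\}$ and $N=N_i\cap N_j$. Suppose $N\not\le N_k$. Then $N$ is transitive on $G/M_k$, by primitivity. By Lemma 1 there is $y\in C\setminus(M_i\cup M_j)$. It moves some point of $G/M_k$, so some $N$-conjugate of $y$ lies outside $M_k$. Since $N\le M_i\cap M_j$, this conjugate still lies outside $M_i$ and $M_j$. This contradicts (5).

Hence $[N_i,N_j]\le N\le N_k$. By Step 1, no two nontrivial normal subgroups of $G/N_k$ commute. So one of $N_i,N_j$ is contained in $N_k$. It equals $N_k$, because $A_m$ and $S_m$ have no nonabelian proper quotient for $m\ge5$. Thus each of the three kernels equals another one, and all three coincide.

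The common quotient is $A_m$ or $S_m$ with $m>10$. It determines $m$, and all its automorphisms are induced by $S_m$. So there is a single action of $G$ on $\{1,\dots,m\}$, with image $A_m$ or $S_m$, in which each $M_i$ is the stabilizer of a set $B_i$ with $1\le|B_i|<m/10$. The element $x$ preserves each $B_i$. Condition (5) says that no element of $C$ moves all three sets.

**Step 3.** *The element $x$ acts on $\{1,\dots,m\}$ as a transposition.*

Otherwise $x$ has a cycle of length at least three, or it has two cycles of length two. The action is 4-transitive. So in the first case, for any distinct $\alpha,\beta,\gamma$, some element of $C$ maps $\alpha\mapsto\beta\mapsto\gamma$. In the second case, for any distinct $\alpha,\beta,\gamma,\delta$, some element of $C$ maps $\alpha\mapsto\beta$ and $\gamma\mapsto\delta$.

Choose distinct points $o,o'$ outside $B_1\cup B_2\cup B_3$. Up to renumbering the sets, one of the following holds.

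- The $B_i$ are pairwise disjoint. Pick $\beta_i\in B_i$. Take $y\in C$ with $\beta_1\mapsto\beta_2\mapsto\beta_3$, or with $\beta_1\mapsto\beta_2$ and $\beta_3\mapsto o$.
- Some $\alpha$ lies in $B_1\cap B_2$ but not in $B_3$. Pick $\beta\in B_3$. Take $y\in C$ with $\alpha\mapsto o\mapsto\beta$, or with $\alpha\mapsto o$ and $\beta\mapsto o'$.
- Some $\alpha$ lies in all three sets. Take $y\in C$ with $\alpha\mapsto o$.

In each case $y$ moves all three sets, a contradiction.

**Step 4.** *Some cycle length is divisible by $2n_{p_1}n_{p_2}$, after renumbering the primes.*

We may assume that $x$ acts as $(1\,2)$, and so $G$ induces $S_m$. The sets $B_i$ are not all equal, by (5). Renumber them so that $B_3\ne\{1,2\}$. Being nonempty and $x$-invariant, $B_3$ contains a point of $\{3,\dots,m\}$. It also omits a point of $\{3,\dots,m\}$, because $|B_3|<m/10$.

By Lemma 1, some transposition $(\alpha\,\beta)$ moves both $B_1$ and $B_2$. It differs from $(1\,2)$, so by symmetry we may assume $1\notin\{\alpha,\beta\}$.

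There is $g\in G$ such that $g\{1,2\}=\{\alpha,\beta\}$ and $gB_3$ contains exactly one of $1,2$. To see this, prescribe $g^{-1}$ as follows.

- Put $g^{-1}(\alpha)=1$ and $g^{-1}(\beta)=2$.
- If $g^{-1}(2)$ is not yet defined, let it be any point of $\{3,\dots,m\}$.
- Choose $g^{-1}(1)\in\{3,\dots,m\}$ inside $B_3$ if $g^{-1}(2)\notin B_3$, and outside $B_3$ otherwise.

These choices are injective, so they extend to a permutation.

Put $a=g(e)\in Q$. Then $L_a=gxg^{-1}$ acts as $(\alpha\,\beta)$. So $a\in U_1\cap U_2$, and $n_{p_1}n_{p_2}$ divides $\lambda(a)$.

The element $x^{\lambda(a)}$ fixes $a$. So it commutes with $L_a$, and hence with the power $gz_3g^{-1}$ of $L_a$. It therefore lies in $gM_3g^{-1}$, which is the stabilizer of $gB_3$. Since $(1\,2)$ moves $gB_3$, the length $\lambda(a)$ is even. As $p_1$ and $p_2$ are odd, $2n_{p_1}n_{p_2}$ divides $\lambda(a)$. ∎

Now let $\ell(Q)\le t$. If 23 odd primes had $n_p>w$, Proposition 3 would give a cycle longer than $\min(w^3,2w^2)=t$. So at most 23 primes, counting the prime 2, have $n_p>w$. Each of these $n_p$ divides some cycle length, so it is at most $t$. The product of the remaining $n_p$ divides $\operatorname{lcm}(1,\dots,\lfloor w\rfloor)$. Hence

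$$n(Q)\le t^{23}\operatorname{lcm}(1,\dots,\lfloor w\rfloor),$$

and Theorem B is proved. ∎
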